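\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\Sc{\mathcal{S}}
\newcommand\Zb{\mathbb{Z}}

\begin{document}

\title{{\Large\bf Cumulative counting for reflected walks with small steps\\
in the quarter plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adan, van Leeuwaarden and Raschel used the compensation approach to count a
family of walks in $\Zb_+^2$ with interior steps $(-1,1)$, $(-1,-1)$, $(1,-1)$
and special steps on the axes. We give a short proof of their formula for the
generating function, of its nonholonomy, and of the asymptotics of the counting
numbers. The idea is to count the walks that end outside a rectangle. These
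satisfy a single recursion with constant boundary values, which is solved by a
telescoping series. No compensation coefficients have to be determined, and no
computer is needed.
\end{abstract}

\noindent{\it AMS Subject Classification}: 05A15, 05A16

\section{Introduction}
\label{sec:intro}

Lattice walks confined to the quarter plane $\Zb_+^2=\{0,1,2,\ldots\}^2$ are
easy to define and often hard to count. For a given model, write $q_{i,j,k}$ for
the number of $k$-step walks from $(0,0)$ to $(i,j)$, and put
\[
  q_{i,j}=\sum_{k\geq0}q_{i,j,k}z^k,\qquad
  Q(x,y;z)=\sum_{i,j\geq0}q_{i,j}x^iy^j .
\]
One would like to compute $Q$, and to decide whether it is holonomic, that is,
whether its partial derivatives span a finite-dimensional space over
$\mathbb{C}(x,y,z)$. For small steps and no special rule on the axes, the
systematic study of these questions goes back to Bousquet-M\'elou and Mishna
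\cite{BMM}; nonholonomy results were obtained in \cite{MR,KR,MM}.

Adan, van Leeuwaarden and Raschel \cite{ALR} answered both questions for a model
in which the steps depend on the position, as follows:
\begin{center}
\begin{tabular}{ll}
interior: & $\Sc=\{(-1,1),(-1,-1),(1,-1)\}$,\\
horizontal axis, origin excluded: & $\{(-1,1),(-1,0),(1,0)\}$,\\
vertical axis, origin excluded: & $\{(0,1),(0,-1),(1,-1)\}$,\\
origin: & $\{(0,1),(1,0)\}$.
\end{tabular}
\end{center}
This is the model studied here. They expressed $Q$ as an explicit series, showed
that it has infinitely many poles and is therefore nonholonomic, and found the
asymptotics of the counting numbers. We reprove these three results as Theorems
\ref{thm:formula}, \ref{thm:poles} and \ref{thm:asymp}.

The only earlier proof we know is that of \cite{ALR}, which relies on the
compensation approach of Adan, Wessels and Zijm \cite{AWZ}. There, a product
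$\alpha^i\beta^j$ is corrected on each axis in turn, and a recurrence for the
coefficients of the corrections is solved. Three exceptional equations near the
origin are then met by a further calculation, whose details are omitted. The
asymptotic analysis uses Rouch\'e's theorem twice, together with estimates
obtained by computer.

We change the unknowns, and count the walks that end outside the rectangle
$[0,i)\times[0,j)$. For these, the special rules on the axes and at the origin
reduce to the condition that the boundary values are constant. The resulting
system is solved by inspection, and $q_{i,j}$ is a second difference of the
solution. The solution also has nonnegative coefficients, which makes the
dominant singularity easy to locate.

The ingredients have a history. The change of unknowns is a counting version of
the duality between reflected and absorbed walks of Lindley \cite{Lindley} and
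Siegmund \cite{Siegmund}; for its two-dimensional form see \cite{BBR,PW}. The
absorbed walk that arises is one of those solved by Mishna and Rechnitzer
\cite{MR} with the iterated kernel method of \cite{JPR}. The series of
Proposition \ref{prop:H} appears in \cite{MR} for $i=j=1$, and Hoang, Raschel and
Tarrago \cite{HRT} obtained it by compensation for all $i,j$ at $z=1/3$. The
argument of Section \ref{sec:asymp} is the standard one for supercritical
sequences \cite[Section V.2]{FS}. Our contribution is the reduction of the model
of \cite{ALR} to this simpler problem. None of the results just cited is assumed
below.

Section \ref{sec:cumulative} contains the formula for $Q$ and the proof of
nonholonomy, and Section \ref{sec:asymp} the asymptotics. In Section
\ref{sec:discussion} we make the link with \cite{MR} explicit and comment on the
scope of the argument.

\section{The cumulative approach}
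\label{sec:cumulative}

Write $u^+=\max(u,0)$. Comparing the four step sets, we see that they follow one
rule: the moves from any point $(m,n)$ are
\begin{equation}
\label{eq:move}
  (m,n)\longrightarrow\bigl((m+a)^+,(n+b)^+\bigr),\qquad (a,b)\in\Sc,
\end{equation}
except that the loop $(0,0)\to(0,0)$ is forbidden. Distinct labels $(a,b)$ give
distinct moves. For $i,j\geq0$, let
\[
  D_{i,j}=\{(m,n)\in\Zb_+^2: m\geq i \text{ or } n\geq j\},\qquad
  G_{i,j}=\sum_{(m,n)\in D_{i,j}}q_{m,n},
\]
and let $c=Q(1,1;z)$ count all walks. Until Subsection \ref{sub:poles}, all
series are formal power series in $z$.

\begin{lem}
\label{lem:G}
We have $G_{i,0}=G_{0,j}=c$ for $i,j\geq0$, and
\begin{equation}
\label{eq:rec}
  G_{i,j}=z\,(G_{i+1,j-1}+G_{i+1,j+1}+G_{i-1,j+1}),\qquad i,j\geq1 .
\end{equation}
Moreover,
\begin{equation}
\label{eq:c}
  c=1+2zc+zG_{1,1}.
\end{equation}
\end{lem}

\begin{proof}
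The first claim holds because $D_{i,0}=D_{0,j}=\Zb_+^2$. Let $i,j\geq1$. Then
$(m+a)^+\geq i$ is equivalent to $m\geq i-a$, and likewise for the second
coordinate. So the move \eqref{eq:move} lands in $D_{i,j}$ if and only if it
starts in $D_{i-a,j-b}$. Neither the empty walk nor the forbidden loop ends in
$D_{i,j}$, so sorting walks by the label of their last move gives
\eqref{eq:rec}. Finally, every walk has two one-step extensions, and a third one
exactly when it ends in $D_{1,1}=\Zb_+^2\setminus\{(0,0)\}$. This is
\eqref{eq:c}.
\end{proof}

\begin{lem}
\label{lem:H}
The recursion \eqref{eq:rec} has a unique solution $H_{i,j}$ in formal power
series with $H_{i,0}=H_{0,j}=1$ for all $i,j\geq0$. Its coefficients are
nonnegative, and $G_{i,j}=cH_{i,j}$.
\end{lem}

\begin{proof}
Off the axes, \eqref{eq:rec} says that the constant term is $0$, and that each
coefficient of $z^{k+1}$ is a sum of three coefficients of $z^k$. Induction on
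$k$ gives existence, uniqueness and nonnegativity. By Lemma \ref{lem:G},
$G_{i,j}/c$ is such a solution.
\end{proof}

It remains to write down $H_{i,j}$, to take differences, and to read off the
poles.

\subsection{A telescoping sum of products}

A product $\alpha^i\beta^j$ satisfies \eqref{eq:rec} as soon as
\begin{equation}
\label{eq:kernel}
  \alpha\beta=z\,(\alpha^2+\beta^2+\alpha^2\beta^2).
\end{equation}
Let $r=r(t,z)$ be the power series defined by
\begin{equation}
\label{eq:r}
  r=z\bigl(1+(1+t^2)r^2\bigr),\qquad\text{that is,}\qquad
  r=\frac{1-\sqrt{1-4z^2(1+t^2)}}{2z(1+t^2)} .
\end{equation}
By the first equation, $r=z+O(z^3)$, and its coefficients are polynomials in $t$
with nonnegative coefficients. Multiplying that equation by $t^2$ shows that the
pair $(t,tr)$ satisfies \eqref{eq:kernel}. Define
\begin{equation}
\label{eq:gamma}
  \gamma_0=1,\qquad \gamma_{n+1}=\gamma_n\,r(\gamma_n,z),\qquad
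  \alpha_k=\gamma_{2k+1},\qquad \beta_k=\gamma_{2k+2}.
\end{equation}
Then $\gamma_n=z^n+\cdots$ has nonnegative coefficients, and any two consecutive
$\gamma$'s, in either order, satisfy \eqref{eq:kernel}. The $\alpha_k$ and
$\beta_k$ are those of \cite{ALR}; in particular,
$\alpha_0=(1-\sqrt{1-8z^2})/(4z)$. Let $e_{i,j}$ be $1$ if $i=j=0$, and $0$
otherwise.

\begin{prop}
\label{prop:H}
For all $i,j\geq0$,
\begin{equation}
\label{eq:H}
  H_{i,j}=\alpha_0^i+\alpha_0^j-e_{i,j}-X_{i,j}-X_{j,i},\qquad
  \text{where}\quad
  X_{i,j}=\sum_{k\geq0}\beta_k^j\,(\alpha_k^i-\alpha_{k+1}^i).
\end{equation}
\end{prop}

\begin{proof}
The $k$th summand is $O(z^{2k+1})$, so $X_{i,j}$ is well defined. The index
$(0,0)$ never occurs in \eqref{eq:rec}, so the term $e_{i,j}$ does not affect the
recursion. Every other term is, up to sign, of the form
$\gamma_n^i\gamma_{n+1}^j$ or $\gamma_{n+1}^i\gamma_n^j$ (recall that
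$\gamma_0=1$). Hence the right-hand side satisfies \eqref{eq:rec}. Next,
$X_{0,i}=0$, while $X_{i,0}$ telescopes to $\alpha_0^i-e_{i,0}$. So the
right-hand side equals $1$ for $j=0$, and by symmetry for $i=0$. Lemma
\ref{lem:H} concludes the proof.
\end{proof}

\subsection{Recovering the generating function}

Put
\begin{align}
\label{eq:x}
  x_{i,j}&=\sum_{k\geq0}(1-\beta_k)\beta_k^j
  \bigl[(1-\alpha_k)\alpha_k^i-(1-\alpha_{k+1})\alpha_{k+1}^i\bigr],\\
\label{eq:P}
  P(x,y)&=\sum_{i,j\geq0}x_{i,j}x^iy^j
  =\sum_{k\geq0}\frac{1-\beta_k}{1-\beta_ky}
  \left[\frac{1-\alpha_k}{1-\alpha_kx}-\frac{1-\alpha_{k+1}}{1-\alpha_{k+1}x}\right],\\
\label{eq:h}
  h(z)&=1-2z+2z\,x_{0,0}.
\end{align}

\begin{thm}
\label{thm:formula}
We have $c=1/h(z)$ and, for all $i,j\geq0$,
\begin{equation}
\label{eq:main}
  q_{i,j}=c\,(e_{i,j}+x_{i,j}+x_{j,i}),\qquad
  Q(x,y;z)=c\,\bigl(1+P(x,y)+P(y,x)\bigr).
\end{equation}
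In particular, $Q(0,0;z)=c\,(1+2x_{0,0})$ and
$Q(1,0;z)=Q(0,1;z)=c\,(1-\alpha_0)$.
\end{thm}

\begin{proof}
Let $\Delta F_{i,j}=F_{i,j}-F_{i+1,j}-F_{i,j+1}+F_{i+1,j+1}$. Since
$c-G_{i,j}=\sum_{m<i,\,n<j}q_{m,n}$, we have
\[
  q_{i,j}=-\Delta G_{i,j}=-c\,\Delta H_{i,j}.
\]
The operator $\Delta$ multiplies $\alpha^i\beta^j$ by $(1-\alpha)(1-\beta)$. Thus
it annihilates $\alpha_0^i$ and $\alpha_0^j$, and turns $X_{i,j}$ and $X_{j,i}$
into $x_{i,j}$ and $x_{j,i}$. It also fixes $e_{i,j}$. So \eqref{eq:main} follows
from \eqref{eq:H}.

Comparing $q_{0,0}=c(1+2x_{0,0})$ with $q_{0,0}=c-G_{1,1}$ gives
$H_{1,1}=-2x_{0,0}$. Therefore
\begin{equation}
\label{eq:hH}
  h(z)=1-2z-zH_{1,1},
\end{equation}
and \eqref{eq:c} reads $ch=1$. Lastly, $P(1,0)=0$ and
$P(0,1)=\sum_k(\alpha_{k+1}-\alpha_k)=-\alpha_0$.
\end{proof}

\subsection{Convergence and poles}
\label{sub:poles}

From now on, $R=1/\sqrt8$.

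\begin{lem}
\label{lem:conv}
The series $\gamma_n$ converge absolutely for $|z|\leq R$, and for
$0<|z|\leq R$ we have
\[
  0<|\gamma_{n+1}|\leq|\gamma_n|/\sqrt2 .
\]
The functions $x_{i,j}$ and $h$ are analytic for $|z|<R$ and continuous for
$|z|\leq R$.
\end{lem}

\begin{proof}
The series $r$ has nonnegative coefficients and $r(1,R)=1/\sqrt2$. So it
converges absolutely, with $|r|\leq1/\sqrt2$, for $|t|\leq1$ and $|z|\leq R$. By
the first equation in \eqref{eq:r}, it vanishes only if $z=0$. The claims on
$\gamma_n$ now follow from \eqref{eq:gamma} by induction. In particular
$|\alpha_k|,|\beta_k|\leq2^{-k}$, so the $k$th summand of \eqref{eq:x} is
$O(2^{-k})$, uniformly for $|z|\leq R$.
\end{proof}

\begin{thm}
\label{thm:poles}
Let $0<|z|<1/3$. Then $Q(x,y;z)$ extends to a meromorphic function of
$(x,y)\in\mathbb{C}^2$. For every $y\notin\{1/\gamma_n:n\geq0\}$, and in
particular for $|y|<1$, it has a pole in $x$ at each of the infinitely many
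points $1/\beta_k$. The same holds with $x$ and $y$ exchanged. The series
$Q(x,y;z)$, $Q(x,0;z)$ and $Q(0,y;z)$ are nonholonomic.
\end{thm}

\begin{proof}
There are at most $3^k$ walks of length $k$, so $c$ converges, and $c\neq0$
because $ch=1$. The $k$th summand of $P(y,x)$ equals
\begin{equation}
\label{eq:term}
  \frac{(1-\beta_k)(\alpha_{k+1}-\alpha_k)(1-y)}
       {(1-\beta_kx)(1-\alpha_ky)(1-\alpha_{k+1}y)} .
\end{equation}
By Lemma \ref{lem:conv}, this is $O(2^{-k})$ as $k\to\infty$, uniformly for
bounded $x,y$ and $|z|\leq R$. Hence \eqref{eq:main} provides the meromorphic
extension. The $\gamma_n$ are nonzero and have distinct moduli. So for $y$ as
stated, \eqref{eq:term} is the only summand of $P(x,y)+P(y,x)$ that is singular
at $x=1/\beta_k$, and its numerator is not zero. This gives the poles in $x$, and
those in $y$ follow by symmetry.

If $Q$ were holonomic, it would satisfy an equation
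$\sum_{\ell=0}^dp_\ell(x,y,z)\,\partial_x^\ell Q=0$ with polynomial coefficients
and $p_d\neq0$. Choose $|y|<1$ and $0<|z|<1/3$ such that $p_d(\cdot,y,z)$ is not
the zero polynomial. Comparing orders of poles in the equation shows that every
pole of $Q(\cdot,y;z)$ is a root of $p_d(\cdot,y,z)$. This is impossible, as there
are infinitely many poles. The same argument applies to $Q(x,0;z)$ and
$Q(0,y;z)$.
\end{proof}

\section{Asymptotic analysis}
\label{sec:asymp}

By Theorem \ref{thm:formula} and Lemma \ref{lem:conv}, the singularities of
$q_{i,j}$ in $|z|<R$ can only come from zeros of $h$. We first find the zero of
smallest modulus.

\subsection{The first zero of $h$}

\begin{lem}
\label{lem:rho}
The function $h$ has exactly one zero $\rho$ in $[0,R]$. It satisfies
$1/3<\rho<R$ and $h'(\rho)<0$, and it is the only zero of $h$ in the disc
$|z|\leq\rho$.
\end{lem}

\begin{proof}
By \eqref{eq:hH}, $h=1-A$ with $A(z)=2z+zH_{1,1}(z)$, and $H_{1,1}$ has
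nonnegative coefficients by Lemma \ref{lem:H}. So $A'\geq2$ on $[0,R)$. By
\eqref{eq:H},
\begin{equation}
\label{eq:alt}
  H_{1,1}=2\,(\gamma_0\gamma_1-\gamma_1\gamma_2+\gamma_2\gamma_3-\cdots).
\end{equation}
For $0<z\leq R$ the products $\gamma_n\gamma_{n+1}$ are positive and strictly
decreasing, whence $2\gamma_1(1-\gamma_2)<H_{1,1}<2\gamma_1$. From \eqref{eq:r}
and \eqref{eq:gamma} we get $\gamma_1(1/3)=1/2$, $\gamma_1(R)=1/\sqrt2$ and
$\gamma_2(R)=1/3$. Thus
\[
  A(1/3)<\frac23+\frac13=1,\qquad A(R)>\frac1{\sqrt2}+\frac13>1 .
\]
This proves everything but the last claim. If $|z|\leq\rho$ and $z\neq\rho$, then
$\operatorname{Re}z<\rho$, and so
\[
  \operatorname{Re}A(z)\leq2\operatorname{Re}z+\rho H_{1,1}(\rho)<A(\rho)=1 .
  \qedhere
\]
\end{proof}

\subsection{Growth of the counting numbers}

\begin{thm}
\label{thm:asymp}
Let $\kappa=-1/(\rho h'(\rho))$. As $k\to\infty$,
\[
  q_{i,j,k}\sim C_{i,j}\,\rho^{-k},\qquad
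  \sum_{i,j\geq0}q_{i,j,k}\sim\kappa\,\rho^{-k},\qquad
  \sum_{i\geq0}q_{i,0,k}\sim\kappa\,(1-\alpha_0(\rho))\,\rho^{-k},
\]
where $C_{0,0}=\kappa\,(3\rho-1)/\rho$ and
$C_{i,j}=\kappa\,(x_{i,j}(\rho)+x_{j,i}(\rho))$ for $i+j\geq1$. All these
constants are positive.
\end{thm}

\begin{proof}
By Theorem \ref{thm:formula}, the three generating functions have the form $N/h$,
with $N$ equal to $e_{i,j}+x_{i,j}+x_{j,i}$, to $1$ and to $1-\alpha_0$
respectively. In each case $N$ is analytic for $|z|<R$. By Lemma \ref{lem:rho},
there is $\sigma\in(\rho,R)$ such that $N/h-\kappa N(\rho)/(1-z/\rho)$ is
analytic for $|z|\leq\sigma$. Hence
\[
  [z^k]\,(N/h)=\kappa N(\rho)\,\rho^{-k}+O(\sigma^{-k}).
\]
It remains to check positivity. We have $\kappa>0$ and $\alpha_0(\rho)<1$. The
equation $h(\rho)=0$ gives $1+2x_{0,0}(\rho)=(3\rho-1)/\rho>0$, which settles
$C_{0,0}$. Any walk ending at the origin can be continued to $(i,j)$ by $i+j$
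steps $(1,0)$ followed by $j$ steps $(-1,1)$. So $q_{i,j,k+i+2j}\geq q_{0,0,k}$,
and therefore $C_{i,j}\geq\rho^{i+2j}C_{0,0}>0$.
\end{proof}

The partial sums of \eqref{eq:alt} bound $h$ from both sides on $(0,R]$, so
$\rho$ can be enclosed as tightly as desired. This is how the enclosure
$\rho\in[0.34499975,0.34499976]$ is computed in \cite{ALR}. We do not repeat the
numerical evaluations of that paper, since no step above depends on them.

\section{Discussion}
\label{sec:discussion}

\subsection{The dual walk}

Read as a decomposition by the first step, \eqref{eq:rec} shows that $H_{i,j}$
counts the walks with steps $(1,-1)$, $(1,1)$, $(-1,1)$ that start at $(i,j)$ and
are stopped on reaching an axis. Let $M(z)=1+z+3z^2+7z^3+21z^4+55z^5+\cdots$
count the walks with these steps that start at $(1,1)$ and avoid the axes. This
is the counting series of the symmetric model in \cite{MR}. Adding one step gives
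$M+H_{1,1}=1+3zM$, and then \eqref{eq:hH} gives $h=(1-3z)(1+zM)$. Consequently,
\[
  Q(1,1;z)=\frac1{(1-3z)(1+zM(z))},\qquad
  Q(0,0;z)=\frac{M(z)}{1+zM(z)} .
\]
The second series begins $1+2z^2+2z^3+10z^4+16z^5$, in agreement with the values
listed in \cite{ALR}.

\subsection{Scope of the argument}

The series \eqref{eq:H} may be viewed as a compensation series in which every
coefficient is $\pm1$. The coefficients $\pm(1-\alpha)(1-\beta)$, found in
\cite{ALR} by solving a recurrence, are simply the effect of $\Delta$. This
shortcut is available because the boundary steps are the truncations
\eqref{eq:move} of the interior ones. It does not replace the compensation
approach for general boundary rules, such as those in \cite{HR} or in the two
additional examples that close \cite{ALR}.

\end{document}
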